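\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LLL}{\mathbb{L}}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{conventions}{Conventions}

\begin{document}

\title[The motivic Pfaffian--Grassmannian equivalence]{A short proof of the motivic Pfaffian--Grassmannian equivalence}
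\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laterveer has shown, under several hypotheses, that dual linear sections of a Grassmannian of planes and of a Pfaffian have the same transcendental Chow motive up to a twist. We prove this using two applications of Cayley's trick and a dimension count. The proof applies to every smooth dimensionally transverse pair, and the isomorphism is induced by an explicit integral correspondence. As an application, Orlov's conjecture holds for the Pfaffian--Grassmannian Calabi--Yau fivefolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n\ge 4$. The Grassmannian $\Gr(2,V)\subset\PP(\wedge^2V)$ and the Pfaffian
\[ \Pf:=\bigl\{\omega \ \big\vert\ \omega^{\wedge\lfloor n/2\rfloor}=0\bigr\}\ \subset\ \PP(\wedge^2V^\vee) \]
are projectively dual. A subspace $U\subset\wedge^2V$ of codimension $k\ge1$ cuts out a linear section of each:
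\[ X:=\Gr(2,V)\cap\PP(U)\ ,\qquad Y:=\Pf\cap\,\PP(U^\perp)\ .\]
We say that these are \emph{smooth and dimensionally transverse} if they are smooth schemes of the expected dimension. This dimension is $2n-4-k$ for $X$. For $Y$ it is $k-2$ or $k-4$, according as $n$ is even or odd.

The best known case is $n=k=7$, which gives two Calabi--Yau threefolds with equivalent derived categories \cite{BC}, \cite{Kuz} and closely related classes in the Grothendieck ring \cite{Bor}, \cite{Mar}. The Chow motives of $X$ and $Y$ were compared by Laterveer \cite{Lat}. The aim of this note is to give a short proof of his main result, in the following stronger form:

\begin{introthm}[=Theorem \ref{main}]
Assume $X$ and $Y$ are smooth and dimensionally transverse, and put $m:=\frac12(\dim X-\dim Y)$. Then
\[ t(X)\ \cong\ t(Y)(-m)\quad\hbox{in}\ \MM_{\rm rat}\ .\]
\end{introthm}

Here $t(X)$ is a summand of $h(X)$ whose complement is a sum of Tate motives, whose cohomology is the transcendental cohomology of $X$, and whose Chow groups are $A^\ast_{hom}(X)$. In \cite[Theorem 3.17]{Lat} the same conclusion is reached under three more assumptions: that $k\le6$ or $(n,k)=(7,7)$, that a Noether--Lefschetz condition holds, and that $H^\ast_{tr}(X,\QQ)\neq0$. (The last one rules out $n\le3$ and $k=0$, so every case of loc.\ cit.\ is covered.)

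The proof in \cite{Lat} is the only earlier one known to us. It starts from a relation in the Grothendieck ring, passes to numerical motives by Jannsen's semisimplicity theorem, and then to homological motives by known cases of the standard conjectures. It reaches Chow motives by spreading correspondences over the universal family, following Voisin \cite{V}, and applying a Franchetta-type result and a nilpotence theorem of Bloch--Srinivas type.

None of these tools is needed here. We work with a single pair $(X,Y)$ and compute modulo decomposable correspondences, using four textbook formulas for Chow groups. Cayley's trick replaces $X$ by a hypersurface $Q\subset\Gr(2,V)\times\PP(U^\perp)$. The tautological $\PP^1$-bundle $D\to Q$ is itself a Cayley hypersurface, this time for the variety of pairs $(\ell,\omega)$ with $\ell$ a line in $\ker\omega$. So the motive of $D$ consists of two copies of the motive of $X$, and also of two copies of the motive of $Y$, up to twists and Tate summands. A dimension count shows that the $2\times2$ matrix comparing the two decompositions is diagonal, and the theorem follows.

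The geometry is not new. For $n=k=7$, Borisov \cite{Bor} computes the class of the frame bundle of $Q$ in the Grothendieck ring, distinguishing whether or not the first vector lies in $\ker\omega$. As we recall it, the use of the $\PP^1$-bundle in that computation was suggested by Kuznetsov. Similar constructions with flags occur in \cite[Section 4]{ST} and in the ``jumps'' of \cite{BFM}. Cayley's trick for Chow motives is due to Jiang \cite{Ji}, and hypersurfaces with two Cayley structures have been used to compare the motives of other Calabi--Yau pairs \cite{LKR}, \cite{LG2}, \cite{roof}. Our contribution is the passage from two copies to one (Proposition \ref{key}). This needs an argument, because no general cancellation law is available for Chow motives.

The stronger statement has two consequences:

\begin{introcor}[=Corollaries \ref{integral} and \ref{CY}]
Let $X$ and $Y$ be as in the theorem.

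\noindent
(i) The integral Chow motives $h(X)$ and $h(Y)(-m)$ become isomorphic after adding Tate motives to both.

\noindent
(ii) If $n=k$ is odd, then $h(X)\cong h(Y)$ in $\MM_{\rm rat}$.
\end{introcor}

For $n=k=9$, part (ii) confirms Orlov's conjecture \cite{Or} for a pair of derived equivalent Calabi--Yau fivefolds.

\begin{conventions}
Varieties are over $\C$, and may be disconnected or empty. We write $CH^\ast$ for integral Chow groups and $A^\ast:=CH^\ast\otimes\QQ$. The subscripts $hom$ and $num$ indicate homologically and numerically trivial cycles. The transcendental cohomology $H^\ast_{tr}$ is the orthogonal complement of the algebraic classes. Motives are contravariant, and $\MM_{\rm rat}$ is the category of Chow motives with rational coefficients. The bundle $\PP(E)$ parametrizes lines in $E$.
\end{conventions}

\section{Preliminaries}

\subsection{Stable isomorphisms}

Let $M$ and $N$ be smooth projective. A correspondence $f\colon M\vdash N$ is an element of $CH^\ast(M\times N)$, and ${}^tf$ is its transpose. It has \emph{degree} $d$ if it has codimension $\dim M+d$, in which case it is a morphism $h(M)(-d)\to h(N)$. Composition is written as juxtaposition. Push-forward, pull-back and multiplication by a cycle class are viewed as correspondences.

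We use the following facts about Chow groups of smooth varieties \cite[1.8, 6.3, 3.1, 3.3, 6.7]{Ful}. They remain valid after taking the product with any smooth variety, so for projective varieties the last three hold at the level of correspondences \cite{Man}.

\begin{itemize}
\item \emph{Localization.} Restriction to the complement of a closed subset $Z$ is surjective. Its kernel consists of the classes supported on $Z$.
\item \emph{Self-intersection.} If $j$ is a closed embedding, then $j^\ast j_\ast$ is multiplication by the top Chern class of the normal bundle.
\item \emph{Projective bundles.} Let $\pi\colon\PP(E)\to M$ with $E$ of rank $r$, and $\xi=c_1(\OO(1))$. Then $(\pi^\ast,\xi\pi^\ast,\dots,\xi^{r-1}\pi^\ast)$ is an isomorphism. Moreover, $\pi_\ast\xi^i\pi^\ast$ is zero for $i<r-1$ and is the identity for $i=r-1$.
\item \emph{Blow-ups.} Let $\tau$ be the blow-up of a smooth centre $Z$ of codimension $r$. Let $\iota$ be the inclusion of the exceptional divisor, $q$ its projection to $Z$, and $\zeta$ its relative hyperplane class. Then $(\tau^\ast,\iota_\ast q^\ast,\dots,\iota_\ast\zeta^{r-2}q^\ast)$ is an isomorphism.
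\end{itemize}

\begin{definition}
A correspondence is \emph{decomposable} if it is a sum of exterior products $x\times y$. We write $f\equiv g$ if $f-g$ is decomposable. We call $f\colon M\vdash N$ a \emph{stable isomorphism} if there is $g\colon N\vdash M$ with $gf\equiv\Delta_M$ and $fg\equiv\Delta_N$.
\end{definition}

Since $g\,(x\times y)\,f=({}^tf)_\ast x\times g_\ast y$, the decomposable correspondences form a two-sided ideal. This ideal is graded and closed under transposition. In particular, stable isomorphisms can be composed, and one of degree $d$ has a stable inverse of degree $-d$. (Neglecting Tate motives in this way is a standard device; for a related notion, cf.\ \cite{TS}.)

If $\Delta_B\equiv0$, then every correspondence to or from $B$ is decomposable. This is the case for Grassmannians, including projective spaces: the diagonal has class $c_{top}(S^\vee\boxtimes V/S)$, where $S$ is the tautological subbundle. The property $\Delta_B\equiv0$ passes to products and to projective bundles.

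\subsection{Cayley's trick}

The following is a weak form of \cite[Theorem 3.1]{Ji}. We include the part of Jiang's argument that it requires.

\begin{lemma}\label{cayley}
Let $B$ be smooth projective with $\Delta_B\equiv0$. Let $\sigma\colon E\to L$ be a map from a vector bundle of rank $r\ge1$ to a line bundle on $B$, whose zero scheme $Z$ is smooth of codimension $r$. Let $H\subset\PP(E)$ be the zero scheme of $\OO(-1)\to E\to L$, and consider
\[ Z\ \xleftarrow{\ \pi\ }\ H_Z:=\PP(E\vert_Z)\ \xrightarrow{\ j\ }\ H\ .\]
Then $H$ is a smooth divisor, and $j_\ast\pi^\ast\colon Z\vdash H$ is a stable isomorphism of degree $r-1$, with stable inverse $(-1)^{r-1}\pi_\ast j^\ast$.
\end{lemma}

\begin{proof}
After twisting $E$ we may assume $L=\OO_B$. Locally $H$ has equation $\sum\sigma_ix_i=0$. Over $B\setminus Z$ this defines a projective subbundle $H^\circ$, and along $Z$ the $d\sigma_i$ are independent. So $H$ is a smooth divisor, of class $\xi=c_1(\OO(1))$.

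The normal bundle of $j$ has rank $r-1$ and total Chern class $\pi^\ast c(E^\vee\vert_Z)/(1+\xi)$. Its top Chern class is $(-\xi)^{r-1}$ plus terms of lower order in $\xi$. Hence
\[ \pi_\ast j^\ast j_\ast\pi^\ast=(-1)^{r-1}\Delta_Z\ .\]

It remains to find a right inverse. Let $i\colon H\to\PP(E)$ be the inclusion. We have $i^\ast\equiv0$, because $\Delta_{\PP(E)}\equiv0$. By localization and the projective bundle formula for $H^\circ\to B\setminus Z$, the restriction $CH^\ast(H\times\PP(E))\to CH^\ast(H\times H^\circ)$ is onto. By localization again,
\[ \Delta_H=i^\ast\beta+j_\ast\gamma \]
for some $\beta\colon H\vdash\PP(E)$ and $\gamma\colon H\vdash H_Z$. The projective bundle formula for $\pi$ lets us write $\gamma=\pi^\ast\gamma_0+\xi\gamma_1$. Since $j_\ast\xi=\xi j_\ast=i^\ast i_\ast j_\ast\equiv0$, we get $\Delta_H\equiv j_\ast\pi^\ast\gamma_0$.
\end{proof}

\subsection{The transcendental motive}\label{ss:t}

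We recall a standard construction, in which coefficients are rational. Let $M$ be smooth projective and equidimensional. Choose homogeneous cycles $e_i$ that give a basis of the finite-dimensional space $A^\ast(M)/A^\ast_{num}(M)$, and homogeneous cycles $e_i^\vee$ with $\deg(e_i\cdot e_j^\vee)=\delta_{ij}$. The formula
\begin{equation}\label{comp} (x\times y)(x'\times y')=\deg(x\cdot y')\ x'\times y \end{equation}
shows that the $e_i^\vee\times e_i$ are orthogonal projectors, each defining a Tate motive. Put
\[ p_M:=\Delta_M-\sum_i e_i^\vee\times e_i\ ,\qquad t(M):=(M,p_M,0)\ .\]
In Chow groups and in cohomology, the image of $p_M$ is the orthogonal complement of the $e_i^\vee$. Thus
\[ h(M)=t(M)\oplus\bigoplus\one(\ast)\ ,\qquad A^\ast(t(M))=A^\ast_{num}(M)\ .\]
If $A^\ast_{num}(M)=A^\ast_{hom}(M)$, the $e_i^\vee$ span the algebraic part of cohomology, and so
\begin{equation}\label{tr} H^\ast(t(M),\QQ)=H^\ast_{tr}(M,\QQ)\ ,\qquad A^\ast(t(M))=A^\ast_{hom}(M)\ .\end{equation}
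These are the properties required of $t(M)$ in \cite[Proposition 2.12]{Lat}. Everything below holds for any choice of the $e_i$ and $e_i^\vee$.

\begin{lemma}\label{lift}
If $f\colon M\vdash N$ is a stable isomorphism of degree $d$, then $u:=p_N\,f\,p_M$ is an isomorphism $t(M)(-d)\to t(N)$ in $\MM_{\rm rat}$.
\end{lemma}

\begin{proof}
Let $g$ be a stable inverse of degree $-d$, and put $v:=p_M\,g\,p_N$. As $p_M\equiv\Delta_M$ and $p_N\equiv\Delta_N$, the correspondence $\epsilon:=vu-p_M$ is decomposable. As $\epsilon=p_M\epsilon$, we can write $\epsilon=\sum x_i\times y_i$ with all $y_i$ numerically trivial. Then $\epsilon^2=0$ by \eqref{comp}, so $vu=p_M+\epsilon$ is an automorphism of $t(M)(-d)$. In the same way, $uv$ is an automorphism of $t(N)$.
\end{proof}

\section{The Pfaffian--Grassmannian equivalence}

\subsection{Set-up}

\begin{notation}\label{not}
Let $X$ and $Y$ be as in the introduction, smooth and dimensionally transverse. We write $G:=\Gr(2,V)$ and $P:=\PP(U^\perp)\cong\PP^{k-1}$. The ideal of $Y$ in $P$ is generated by the coefficients of $\omega^{\wedge\lfloor n/2\rfloor}$. Put $c:=2$ if $n$ is even and $c:=3$ if $n$ is odd. With $\ell\in\PP(V)$, $T\in G$ and $\omega\in P$, define
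\begin{align*}
 Q&:=\{(T,\omega)\ \vert\ \omega\vert_T=0\}\ ,\\
 D&:=\{(\ell,T,\omega)\ \vert\ \ell\subset T,\ \omega\vert_T=0\}\ ,\\
 W&:=\{(\ell,\omega)\ \vert\ \omega(\ell,V)=0\}\ ,
\end{align*}
with the scheme structures given by these equations. On any variety over $\PP(V)$, we write $\lambda:=c_1(\ell^\vee)$. The projection $\rho\colon D\to Q$ is a $\PP^1$-bundle with relative hyperplane class $\lambda$.
\end{notation}

\subsection{The variety of kernels}

The geometry of $W$ is classical: its image in $\PP(V)$ is the Palatini locus, cf.\ \cite{BCV}.

\begin{lemma}\label{W}
The kernels of the forms $\omega\in Y$ form a vector bundle $K$ of rank $c$ on $Y$, and $W$ is smooth of dimension $k-1$. Let $q\colon\PP(K)\to Y$ be the projection and $\iota\colon\PP(K)\to W$ the inclusion. Then $\iota_\ast q^\ast$ has degree $c-2$, and
\[ (\iota_\ast q^\ast,\ \lambda\,\iota_\ast q^\ast)\colon\ Y\sqcup Y\ \vdash\ W \]
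is a stable isomorphism.
\end{lemma}

\begin{proof}
Let $\omega_0\in P$ have a kernel of dimension $e$, so that $n-e$ is even. Let $(R,\mathfrak m)$ be the local ring of $P$ at $\omega_0$. Over $R$, the universal form is non-degenerate on a complement of $\ker\omega_0$. It therefore splits as the orthogonal sum of a non-degenerate form and a skew $e\times e$ matrix $A$ with entries in $\mathfrak m$. Over $\Spec R$, the ideal of $Y$ is then generated by the coefficients of $A^{\wedge\lfloor e/2\rfloor}$, and
\[ W=\{Av=0\}\ \subset\ \PP^{e-1}_R\ .\]
There are four cases.
\begin{itemize}
\item If $e\le1$, then $\omega_0\notin Y$. Here $W$ is empty ($e=0$) or equal to $\Spec R$ ($e=1$).
\item If $e=2$, then $Y$ is defined by one entry $f$ of $A$, and $W=\{fv_1=fv_2=0\}=Y\times\PP^1$.
\item If $e=3$, then $Y$ is defined by three entries $f_1,f_2,f_3$ of $A$. These form a regular sequence, since $Y$ has codimension $3$. With suitable order and signs, $Av=0$ reads $f_iv_j=f_jv_i$. These are the equations of the blow-up along $Y$.
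\item If $e\ge4$, the ideal of $Y$ lies in $\mathfrak m^2$. This is impossible, since $Y$ is smooth of positive codimension in $P$.
\end{itemize}
So the kernel has constant dimension $c$ along $Y$. For $n$ even we find $W=\PP(K)$, and the lemma follows from the projective bundle formula.

For $n$ odd, $W$ is the blow-up of $P$ along $Y$, with exceptional divisor $\PP(K)$. Since $\Delta_P\equiv0$, the blow-up formula shows that $(\iota_\ast q^\ast,\iota_\ast\zeta q^\ast)$ is a stable isomorphism. Both $\zeta$ and $\lambda$ have degree $1$ on the fibres of $q$, so they differ by a class pulled back from $Y$. Replacing $\zeta$ by $\lambda$ therefore amounts to composing with a unipotent triangular matrix.
\end{proof}

\subsection{Two Cayley hypersurfaces}

We apply Lemma \ref{cayley} twice. The maps involved are
\begin{equation}\label{zigzag}
X\xleftarrow{\pi_X}Q_X\xrightarrow{j_X}Q\xleftarrow{\ \rho\ }D\xleftarrow{j_W}D_W\xrightarrow{\pi_W}W\xleftarrow{\ \iota\ }\PP(K)\xrightarrow{\ q\ }Y\ .
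\end{equation}

First take $B=G$, and let $\sigma\colon U^\perp\otimes\OO_G\to\wedge^2T^\vee$ be restriction of forms. Then $Z=X$ and $H=Q$. So $Q$ is smooth of dimension $2n+k-6$, and
\begin{equation}\label{first} (\pi_X)_\ast\, j_X^\ast\colon\ Q\vdash X\quad\hbox{is a stable isomorphism of degree}\ 1-k\ .\end{equation}

Next take $B=\PP(V)\times P$, and let $\sigma\colon V/\ell\to\ell^\vee\otimes\OO_P(1)$ be induced by $\omega$. Then $Z=W$, which is smooth of codimension $n-1$ by Lemma \ref{W}. A line in $V/\ell$ is the same as a plane $T\supset\ell$, and $\ell\otimes T/\ell=\wedge^2T$, so $H=D$. Put
\[ \alpha:=(j_W)_\ast\,\pi_W^\ast\,\iota_\ast\, q^\ast\colon\ Y\vdash D\ .\]
The maps $j_W$ and $\pi_W$ are morphisms over $\PP(V)$, so $(j_W)_\ast\pi_W^\ast$ commutes with $\lambda$. Lemmas \ref{cayley} and \ref{W} now show that
\begin{equation}\label{second} (\alpha,\ \lambda\alpha)\colon\ Y\sqcup Y\vdash D\quad\hbox{is a stable isomorphism}\ .\end{equation}
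The degree of $\alpha$ is $d:=(n-2)+(c-2)$. For either parity of $n$, we have
\begin{equation}\label{dims} \dim Q=\dim Y+2d=\dim X+2(k-1)\ .\end{equation}

\subsection{Cancelling the projective line}

\begin{proposition}\label{key}
The correspondence $\rho_\ast\lambda\alpha\colon Y\vdash Q$ is a stable isomorphism of degree $d$.
\end{proposition}

\begin{proof}
By the projective bundle formula for $\rho$, we can write
\[ \alpha=\rho^\ast a+\lambda\rho^\ast b\ ,\]
where $a,b\colon Y\vdash Q$ have degrees $d$ and $d-1$, and $b=\rho_\ast\alpha$. We claim that $b\equiv0$.

For $i\in\{0,1\}$, consider
\[ \theta_i:={}^tb\,\rho_\ast\lambda^i\alpha={}^t\alpha\,\rho^\ast\rho_\ast\lambda^i\alpha\colon\ Y\vdash Y\ .\]
By \eqref{dims}, ${}^tb$ has degree $(d-1)-2d=-d-1$. As $\rho_\ast\lambda^i\alpha$ has degree $d+i-1$, the degree of $\theta_i$ is $i-2$. In other words, $\theta_i$ is a cycle class of dimension $\dim Y+2-i>\dim Y$.

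On the other hand, $\theta_i$ is supported on the diagonal. Indeed, the part of \eqref{zigzag} from $Q$ to $Y$ consists of morphisms $g$ over $P$. The class $\theta_i$ is obtained from $\Delta_Y$ by a sequence of operations $(\id_Y\times g)^\ast$, $(\id_Y\times g)_\ast$ and multiplication by $\lambda$. For a class on $Y\times M$, where $M$ is a variety over $P$, each of these operations preserves the property of vanishing on the complement of $Y\times_PM$. So $\theta_i$ is supported on $Y\times_PY$. This is the diagonal, because $Y\to P$ is an embedding.

The diagonal carries no cycles of dimension greater than $\dim Y$. Hence $\theta_0=\theta_1=0$, that is,
\[ {}^tb\,\rho_\ast\,(\alpha,\lambda\alpha)=0\ .\]
By \eqref{second}, it follows that ${}^tb\,\rho_\ast\equiv0$. Then ${}^tb={}^tb\,\rho_\ast\lambda\rho^\ast\equiv0$, which proves the claim.

We now have $\alpha\equiv\rho^\ast a$, and so
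\[ (\alpha,\ \lambda\alpha)\ \equiv\ (\rho^\ast,\ \lambda\rho^\ast)\begin{pmatrix}a&0\\0&a\end{pmatrix} .\]
The left-hand side is a stable isomorphism, and $(\rho^\ast,\lambda\rho^\ast)$ is an isomorphism. So the diagonal matrix has a stable inverse, and the upper left entry of this inverse is a stable inverse of $a$. Finally, $\rho_\ast\lambda\alpha\equiv\rho_\ast\lambda\rho^\ast a=a$.
\end{proof}

\subsection{Comparison of Chow motives}

\begin{theorem}\label{main}
Let $n\ge4$ and $k\ge1$. Assume $X$ and $Y$ are smooth and dimensionally transverse, and put $m:=\frac12(\dim X-\dim Y)$. Then
\[ \Gamma:=(\pi_X)_\ast\,j_X^\ast\,\rho_\ast\,\lambda\,\alpha\colon\ Y\vdash X \]
is a stable isomorphism of degree $m$, and it induces an isomorphism
\[ t(Y)(-m)\ \xrightarrow{\ \cong\ }\ t(X)\quad\hbox{in}\ \MM_{\rm rat}\ .\]
Both $t(X)$ and $t(Y)$ satisfy \eqref{tr}. In particular, $A^j_{hom}(X)\cong A^{j-m}_{hom}(Y)$ for all $j$.
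\end{theorem}

\begin{proof}
By \eqref{first} and Proposition \ref{key}, $\Gamma$ is a stable isomorphism of degree $d+1-k$. This equals $m$ by \eqref{dims}. Lemma \ref{lift} gives the isomorphism of motives.

For \eqref{tr}, we must check that numerically trivial cycles on $X$ and on $Y$ are homologically trivial. Let $z\in A^i_{num}(X)$. Suppose first that $2i>\dim X$. By weak Lefschetz, the cohomology of complementary degree comes from $G$ and is therefore algebraic, so $[z]=0$. Suppose now that $2i\le\dim X$, and let $\eta$ be the hyperplane class. The first case, applied to $z\cdot\eta^{\dim X-2i+1}$, shows that $[z]$ is primitive. As $\deg(z^2\cdot\eta^{\dim X-2i})=0$, the Hodge--Riemann relations give $[z]=0$.

The isomorphism of motives shows that $A^\ast_{num}(Y)$ is the image of $A^\ast_{num}(X)=A^\ast_{hom}(X)$ under a correspondence. So it too consists of homologically trivial cycles.
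\end{proof}

\begin{remark}
By construction, $\Gamma$ is supported on $\{(\omega,T)\in Y\times X\ \vert\ T\cap\ker\omega\neq0\}$. For $n=k=7$, the ideal sheaf of this locus gives the derived equivalence of \cite{BC}.
\end{remark}

\section{Applications}

\subsection{Integral coefficients}

The correspondence $\Gamma$ and its stable inverse were obtained with integral coefficients. This gives the following:

\begin{corollary}\label{integral}
Let $X$ and $Y$ be as in Theorem \ref{main}. Then $\Gamma$ induces isomorphisms $CH^{j-m}_{hom}(Y)\cong CH^j_{hom}(X)$ for all $j$. Moreover, there is an isomorphism of integral Chow motives
\[ h(X)\oplus\bigoplus\one(\ast)\ \cong\ h(Y)(-m)\oplus\bigoplus\one(\ast)\ .\]
\end{corollary}

\begin{proof}
Decomposable correspondences act as zero on homologically trivial cycles, which gives the first statement.

A morphism is decomposable exactly when it factors through a finite sum of Tate motives. Let $\Gamma'$ be a stable inverse of $\Gamma$ of degree $-m$. Then $\Gamma'\Gamma+\psi\phi=\Delta_Y$, where $\phi\colon h(Y)(-m)\to N$ and $\psi\colon N\to h(Y)(-m)$, and $N$ is such a sum. So
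\[ (\Gamma,\phi)\colon\ h(Y)(-m)\to h(X)\oplus N \]
is split injective. It is also invertible modulo decomposable morphisms, so the projector onto a complement $C$ is decomposable. Hence $C$ is a direct summand of a finite sum of Tate motives. The group of morphisms $\one(i)\to\one(j)$ is $\ZZ$ for $i=j$ and zero otherwise, and summands of free abelian groups are free. So $C$ is itself a sum of Tate motives.
\end{proof}

\subsection{Calabi--Yau pairs}

\begin{corollary}\label{CY}
Let $X$ and $Y$ be as in Theorem \ref{main}, with $n=k$ odd. Then $h(X)\cong h(Y)$ in $\MM_{\rm rat}$.
\end{corollary}

\begin{proof}
Here $m=0$, so $t(X)\cong t(Y)$. A sum of Tate motives is determined by its Betti numbers, so it suffices to show that $X$ and $Y$ have the same Betti numbers. We do this as in \cite{Bor}. Let $\LLL$ be the class of the affine line in the Grothendieck ring of varieties. In the setting of Lemma \ref{cayley}, we have $[H]=[B][\PP^{r-2}]+\LLL^{r-1}[Z]$. The two descriptions of $D$ therefore give
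\[ [\PP^1]\bigl([G][\PP^{n-2}]+\LLL^{n-1}[X]\bigr)=[\PP^{n-1}]^2[\PP^{n-3}]+\LLL^{n-2}\bigl([\PP^{n-1}]+\LLL[\PP^1][Y]\bigr)\ .\]
Since $[\PP^1][G]=[\PP^{n-1}][\PP^{n-2}]$ and $[\PP^{n-2}]^2=[\PP^{n-1}][\PP^{n-3}]+\LLL^{n-2}$, this reduces to
\[ [\PP^1]\,\LLL^{n-1}\bigl([X]-[Y]\bigr)=0\ .\]
Now apply the virtual Poincar\'e polynomial, which is a ring homomorphism to the domain $\ZZ[x]$.
\end{proof}

\begin{remark}
For $n=k=7$, Corollary \ref{CY} is due to Laterveer \cite[Corollary 4.1]{Lat}. For $n=k=9$, the Calabi--Yau fivefolds $X$ and $Y$ are derived equivalent \cite{ST}, \cite{RS}, so the corollary is the statement predicted by Orlov \cite[Conjecture 1]{Or}. This case lies outside the range of \cite[Theorem 3.17]{Lat}.
\end{remark}

\end{document}
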